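\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

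\title{Measures of algebraic independence for the values of Hilbert modular functions via toroidal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a totally real field of degree $n\ge3$. We consider the values of the Hilbert modular functions for $K$ at a point whose first $n-1$ coordinates are quadratic over $K$ and whose last coordinate is arbitrary. Unless the point is a CM point, we bound from below the distance between these values and every subvariety over $\Q$ of dimension less than $(n-1)/2$. For approximation by algebraic points the exponent is $(n+1)/(n-1)+\varepsilon$, which tends to $1$. We also obtain measures at all algebraic points with no extra endomorphisms, with and without derivatives. They apply to the inverse period mapping of Nagano's $K3$ surfaces for $\Q(\sqrt5)$.
\end{abstract}

\section*{Introduction}

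Let $K$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_n$. A point $z\in\HH^n$ determines an abelian variety $A_z$ with real multiplication by $K$, and the Hilbert modular functions recover the moduli of $A_z$ from $z$. For $K=\Q(\sqrt5)$, Nagano \cite{Na} made this inversion explicit. The parameters $X,Y$ of the $K3$ surface
$$
w^2=x^3-4y^2(4y-5)x^2+20Xy^3x+Yy^4
$$
are the quotients $2^55^2s_6/g_2^3$ and $2^{10}5^5s_{10}/g_2^5$ of M\"uller's theta forms, evaluated at its period point. It is natural to ask for the arithmetic nature of such values.

For $n=1$, Schneider \cite{Sc} proved that $j(z)$ is transcendental if $z$ is algebraic and not quadratic, and Faisant and Philibert \cite{FP} gave an approximation measure. Nesterenko \cite{Ne1} obtained algebraic independence for the values of Eisenstein series. For $n\geq2$, Cohen \cite{Co} and Shiga and Wolfart \cite{SW} showed that at least one Hilbert modular function takes a transcendental value at each algebraic point that is not a CM point. Nesterenko's differential equations have been extended to this setting (see \cite{BZ}, \cite{Fo}). However, we know of no lower bound for the distance from such a system of values to arbitrary subvarieties of positive dimension. In this paper we prove bounds of this kind.

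We fix Hilbert modular functions $\X=(X_1,\dots,X_n)$, defined over $\Qb$, which are local coordinates at $z$. We write $\X^{[2]}$ for the tuple of all $X_a$, $\partial X_a/\partial z_i$ and $\partial^2X_a/\partial z_i^2$.

Our results use a property $\PP(\kappa)$ of a point $y\in\C^p$, given in Definition \ref{dfP}. It says that a subvariety over $\Q$ of dimension $k<\kappa-1$ and size $t$ stays at distance at least $\exp(-Ct^{\kappa/(\kappa-k-1)+\varepsilon})$ from $y$, the distance being measured by the Chow form. It implies that $\Q(y)$ has transcendence degree at least $\kappa-1$. For $\beta\in\Qb^p$ we put $t(\beta)=[\Q(\beta):\Q](1+h(\beta))$, where $h$ is the absolute logarithmic height.

\begin{thmA}
Let $n\ge3$ and let $f\in K[t]$ be quadratic. Suppose that $z\in\HH^n$ satisfies $f^{\sigma_i}(z_i)=0$ for $i<n$ and $f^{\sigma_n}(z_n)\ne0$. Then $\X(z)$ has the property $\PP\big(\frac{n+1}{2}\big)$. In particular, at least $\lfloor n/2\rfloor$ of its coordinates are algebraically independent, and for each $\varepsilon>0$ there is $C>0$ such that
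$$
\log|\X(z)-\beta|\ge -C\,t(\beta)^{\frac{n+1}{n-1}+\varepsilon}\qquad(\beta\in\Qb^n).
$$
\end{thmA}

The coordinate $z_n$ need not be algebraic. For example, the theorem applies to $(\sqrt{-1},\dots,\sqrt{-1},w)$ for every $w\in\HH-\{\sqrt{-1}\}$. The excluded point is a CM point, where the values are algebraic.

The next theorem holds for every $n\geq1$. It covers all algebraic points at which $\End^0(A_z)=\End(A_z)\otimes\Q$ is equal to $K$.

\begin{thmB}
Let $z\in\HH^n$ be algebraic with $\End^0(A_z)=K$. Let $f\in K[t]$ be irreducible of degree $\delta$, and suppose that $f^{\sigma_i}(z_i)=0$ for exactly $\nu\ge1$ indices $i$. Put
$$
\kappa=\frac{n\delta-\nu}{n\delta-2\nu}.
$$
Then $\X(z)$ has the property $\PP(\kappa)$, and $\X^{[2]}(z)$ has the property $\PP(2\kappa)$.
\end{thmB}

In the last theorem, $K$ may also be a product of totally real fields of total degree $n$. The case $K=\Q^n$ concerns the values of $j,j',j''$ at $n$ points.

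\begin{thmC}
Let $\alpha$ be an algebraic number of degree $4$ with conjugates $\alpha_1,\dots,\alpha_4$. Let $f\in K[t]$ and suppose that $z=(f^{\sigma_i}(\alpha))_i$ lies in $\HH^n$. Assume that the four numbers $f^{\sigma_i}(\alpha_1),\dots,f^{\sigma_i}(\alpha_4)$ are distinct for each $i$, and that the $n$ cross ratios so obtained are distinct. Then $\X^{[2]}(z)$ has the property $\PP(2n+1)$.
\end{thmC}

The bounds for transcendence degrees in these theorems are instances of Andr\'e's generalized period conjecture \cite[Ch.~23]{An}. They fall short of it in general: at the algebraic points of Theorem A it predicts $n$ independent values, and we reach about half of them. In December 2026, OpenAI \cite{OA} announced a general theorem on algebraic relations among periods. We know it only through \cite{Wn} and \cite{Xi}. It may well contain the qualitative statements above in sharp form, and we claim no priority for those. Our contribution is the measures, which do not follow from any statement about transcendence degrees. The proofs make no use of \cite{OA}.

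The idea is as follows. The equations $f^{\sigma_i}(z_i)=0$ produce a rational subspace $\Lambda$ of the homology of a power of $A_z$ which is almost a Hodge substructure. It defines a closed complex subgroup of a vector extension of that power, with few non-compact directions. This subgroup is of the kind known as toroidal or Cousin groups (see \cite{AK}, and \cite{Oe} for those attached to number fields). Few conditions suffice to make a theta function extremely small on it. On the other hand, it is far from every algebraic subgroup, so the theta function cannot vanish on it to high order. In Theorem A its tangent space is defined over the algebraic closure of $\Q(\X(z))$, so no periods enter.

In Section 1 we recall Nesterenko's elimination theory, derive a variant of Philippon's criterion \cite{P1}, and determine fields of definition for $A_z$.

In Section 2 we state a general measure for a pair $(A,\Lambda)$ (Theorem \ref{main}). We then construct the sections that we need and prove a multiplicity estimate for them, by the method of Philippon \cite{P2} and Nakamaye \cite{Nk}.

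In Section 3 we prove Theorem \ref{main}. The main analytic step is Lemma \ref{sampling}. The box principle and the passage to powers are used as in Waldschmidt \cite{Wa}.

In Section 4 we construct the subspaces $\Lambda$ and prove Theorems A, B and C.

\section{Preliminaries}

\subsection{Measures of algebraic independence}

Let $\theta\in\C^q$ and $\omega=(1,\theta)$. To an unmixed homogeneous ideal $\fa\subset\Q[x_0,\dots,x_q]$ of projective dimension $\geq0$, Nesterenko attaches through its Chow form a degree, a logarithmic height $h(\fa)\geq0$ and an absolute value $|\fa(\omega)|$. For a prime ideal $\fp$, the value $|\fp(\omega)|$ vanishes exactly when $\omega$ is a zero of $\fp$. We put $t(\fa)=\deg\fa+h(\fa)$. For a non-zero polynomial $P$ over $\Z$, let $t(P)$ be its degree plus the logarithm of its largest coefficient in absolute value.

\begin{prop}[{\cite[Propositions 4.7, 4.11, 4.13]{Ne2}}]\label{elim}
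There is $c=c(q)\geq1$ with the following properties.

{\rm(1)} If the primary components of $\fa$ have radicals $\fp_j$ and exponents $k_j$, then $\sum k_jt(\fp_j)\le c\,t(\fa)$ and $\sum k_j\log|\fp_j(\omega)|\le\log|\fa(\omega)|+c\,t(\fa)$.

{\rm(2)} Let $\fp$ be prime and let $Q\notin\fp$ be a non-constant homogeneous polynomial over $\Z$. Put
$$
E=\log\max(|\fp(\omega)|,|Q(\omega)|)+c\,t(\fp)t(Q).
$$
If $\dim\fp=0$, then $E\ge0$. Otherwise there is an unmixed ideal $\fb$ of dimension $\dim\fp-1$ with $t(\fb)\le c\,t(\fp)t(Q)$ and $\log|\fb(\omega)|\le E$.

{\rm(3)} A prime ideal $\fp$ has a zero $\beta$ whose projective distance from $\omega$ satisfies
$$
\deg\fp\cdot\log\dist(\omega,\beta)\le\frac{\log|\fp(\omega)|}{1+\dim\fp}+c\,t(\fp).
$$
\end{prop}

\begin{df}\label{dfP}
Let $\kappa>1$. We say that $\theta$ satisfies the measure of order $\kappa$ if, for each $\varepsilon>0$, there is $C>0$ such that
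\begin{equation}\label{measure}
\log|\fa(\omega)|\ge-C\,t(\fa)^{\frac{\kappa}{\kappa-k-1}+\varepsilon}
\end{equation}
for every unmixed homogeneous ideal $\fa$ of dimension $k$, $0\leq k<\kappa-1$. A point $y\in\C^p$ has the property $\PP(\kappa)$ if this holds for some $\theta$ obtained by appending to $y$ finitely many numbers algebraic over $\Q(y)$.
\end{df}

\begin{prop}\label{conseq}
Suppose that $y\in\C^p$ has the property $\PP(\kappa)$, and let $\varepsilon>0$. Then $\Q(y)$ has transcendence degree at least $\kappa-1$, and there is $C>0$ such that:

{\rm(1)} $\log|y-\beta|\ge-C\,t(\beta)^{\frac{\kappa}{\kappa-1}+\varepsilon}$ for all $\beta\in\Qb^p$;

{\rm(2)} if $\kappa>p$, then $\log|P(y)|\ge-C\,t(P)^{\frac{\kappa}{\kappa-p}+\varepsilon}$ for all non-zero $P\in\Z[x_1,\dots,x_p]$.
\end{prop}

\begin{proof}
The prime ideal $\fp_\omega$ of $\omega$ has absolute value $0$, and its dimension is the transcendence degree. This gives the first assertion.

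Each appended coordinate of $\theta$ is a simple root of a polynomial over $\Z[y]$. By the implicit function theorem, an algebraic point $\beta$ near $y$ extends to an algebraic point $\beta'$ with $|\theta-\beta'|\ll|y-\beta|$ and $t(\beta')\ll t(\beta)$. The Chow form of the ideal $\fp$ of $\beta'$ is a product over the conjugates of $\beta'$. So $t(\fp)\ll t(\beta)$ and $\log|\fp(\omega)|\le\log|\theta-\beta'|+O(t(\beta))$. Now (\ref{measure}) gives (1).

If $\kappa>p$, the coordinates of $y$ are algebraically independent. For (2), apply Proposition \ref{elim}(2) to $\fp_\omega$ and the homogenization of $P$, and then (\ref{measure}) with $k=p-1$.
\end{proof}

\begin{prop}\label{criterion}
There is $C_0=C_0(\theta)$ with the following property. Let $N\ge1$ and $U>0$. Let $\mathcal Q$ be a set of polynomials over $\Z$ with $t(Q)\le N$ and $|Q(\theta)|\le e^{-U}$, having no common zero within distance $e^{-N}$ of $\theta$. If $\fa$ is unmixed of dimension $k$ and $U\ge C_0t(\fa)N^{k+1}$, then $\log|\fa(\omega)|>-U$.
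\end{prop}

\begin{proof}
Consider an unmixed ideal $\fa$ and numbers $\tau,\lambda$ with
\begin{equation}\label{induct}
t(\fa)\le\tau,\qquad\log|\fa(\omega)|\le-\lambda\tau,\qquad\lambda\tau\le U,
\end{equation}
where $\lambda/N$ exceeds a sufficiently large constant. By Proposition \ref{elim}(1), some prime component $\fp$ satisfies $t(\fp)\le c\tau$ and $\log|\fp(\omega)|\le-\frac{\lambda}{2c}t(\fp)$. By Proposition \ref{elim}(3), it has a zero within $e^{-N}$ of $\theta$. So the homogenization of some $Q\in\mathcal Q$ is not in $\fp$. Since $\frac{\lambda}{2c}t(\fp)\le U$, the number $E$ of Proposition \ref{elim}(2) satisfies
$$
E\le-\frac{\lambda}{2c}t(\fp)+cNt(\fp)\le-\frac{\lambda}{4c}t(\fp).
$$
Hence $\dim\fp>0$, and $\fb$ satisfies (\ref{induct}) with $\tau'=cNt(\fp)$ and $\lambda'=\lambda/(4c^2N)$.

If the proposition fails, we can start from $\tau=t(\fa)$, $\lambda=U/\tau$ and perform this step $k+1$ times. This is absurd.
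\end{proof}

\subsection{Abelian varieties with real multiplication}

For a complex abelian variety $A$ we put $H_\Z=H_1(A,\Z)$ and $H=H_\Z\otimes\Q$. Let $F$ be the kernel of $H_\C\to\Lie A$, and let $J$ be the complex structure on $H_\R\simeq\Lie A$.

The space $H_\C$ is also the Lie algebra of the universal vector extension $A^\natural$, that is, the de Rham homology. The vector part of $A^\natural$ is $F$, and its period lattice is $H_\Z$. A model of $A$ over a field $\Bbbk\subset\C$ thus gives a $\Bbbk$-structure on $H_\C$. We call a subspace \emph{de Rham rational over $\Bbbk$} if it is defined over $\Bbbk$ for this structure. We call it \emph{algebraic} if it is defined over $\Qb$ for the rational structure $H$.

Let $K$ be a product of totally real fields, and let $A_z=\C^n/(\mathcal O_Kz+\mathcal O_K)$. Here
$$
H=K^2,\qquad H_\C=\bigoplus_{i=1}^nH_i,\quad H_i=\C^2,\qquad F=\bigoplus_{i=1}^nF_i,\quad F_i=\C(1,-z_i).
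$$
The following relation between periods and derivatives is well known (compare \cite{BZ}, \cite{Fo}).

\begin{lem}\label{fields}
{\rm(1)} The variety $A_z$, with its action of $\mathcal O_K$, has a model over the algebraic closure of $\Q(\X(z))$.

{\rm(2)} Let $z$ be algebraic. Then every algebraic subspace of $H_1(A_z^d,\C)$ is de Rham rational over the algebraic closure $\Bbbk$ of $\Q(\X^{[2]}(z))$.
\end{lem}

\begin{proof}
We work on a fine moduli variety over $\Qb$, with level structure. The map $\X$ is \'etale at the point given by $z$. This proves (1).

Fix $i$. Near this point, take an algebraic generator $\omega_i$ of the $\sigma_i$-part of the Hodge bundle. The Kodaira--Spencer isomorphism splits the tangent bundle, so there is an algebraic vector field $D=\lambda\,\partial/\partial z_i$ with $\lambda(z)\neq0$. Let $(\Omega z_i,\Omega)$ be the periods of $\omega_i$ on $H_i$, and put $\mu=D\Omega/\Omega$. The period matrix of $(\omega_i,\nabla_D\omega_i)$ is
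$$
\Omega\begin{pmatrix}z_i&1\\ \mu z_i+\lambda&\mu\end{pmatrix}.
$$
By the polarization, its determinant $-\lambda\Omega^2$ equals $2\pi\sqrt{-1}\,u$ for an algebraic function $u$ over $\Qb$. Hence $2\mu=Du/u-D\lambda/\lambda$.

Write $\partial_i=\partial/\partial z_i$ and choose $a$ with $\partial_iX_a(z)\ne0$. The functions
$$
DX_a=\lambda\,\partial_iX_a,\qquad D^2X_a=(D\lambda)\,\partial_iX_a+\lambda^2\partial_i^2X_a
$$
are algebraic over $\Qb$. So the values of $\lambda$, $D\lambda$, $\mu$ and $\Omega^2/\pi$ at $z$ lie in $\Bbbk$. Thus the period matrix of $A_z$ is $\sqrt\pi$ times a matrix over $\Bbbk$. This proves (2).
\end{proof}

\section{The pair $(A,\Lambda)$ and the group $G$}

\subsection{Admissible pairs}

Let $A$ have dimension $g$, and let $\Lambda\subset H$ be a $\Q$-subspace of dimension $g$. We put
$$
S_0=\Lambda_\C\cap F,\qquad S_1=\Lambda_\C+F,\qquad W=S_1/F\subset\Lie A,
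$$
$$
r=\dim S_0,\qquad m=\dim W=g-r,\qquad s=g-2r.
$$
The subspace $\Lambda$ is a Hodge substructure exactly when $s=0$. We are interested in the case where $s/g$ is small and positive.

\begin{df}\label{adm}
The pair $(A,\Lambda)$ is admissible if the following conditions hold.

{\rm(i)} We have $r>0$ and $s>0$, and $S_0$, $S_1$ are algebraic.

{\rm(ii)} For $S=S_0,S_1$ and every Hodge substructure $H'\subset H$,
$$
\dim(S\cap H'_\C)\le\frac{\dim S\cdot\dim H'}{2g}.
$$

{\rm(iii)} There is $C>0$ such that every $\varphi\in\End(H_\Z)$ either commutes with $J$ or satisfies $\|\varphi J-J\varphi\|\ge(2+\|\varphi\|)^{-C}$.
\end{df}

If $F$ is algebraic, then so are $S_0$ and $S_1$, and (iii) follows from Liouville's inequality.

\begin{thm}\label{main}
Let $(A,\Lambda)$ be admissible. Let $\theta\in\C^q$, and suppose that $A$ has a model over $\Bbbk=\Q(\theta)$.

{\rm(I)} If $W$ is defined over $\Bbbk$, then $\theta$ satisfies the measure of order $\kappa=m/s$.

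{\rm(II)} If $\Lambda_\C$ is de Rham rational over $\Bbbk$, then $\theta$ satisfies the measure of order $\kappa=2m/s$.
\end{thm}

The proof is completed in Section 3. We shall pass to powers, which does not change $\kappa$.

\begin{lem}\label{powers}
If $(A,\Lambda)$ is admissible, so is $(A^l,\Lambda^l)$ for every $l\geq1$.
\end{lem}

\begin{proof}
Condition (i) is clear, and (iii) is checked block by block. Filter $H^l$ by the subspaces $H^i$. The graded pieces $H'_i$ of a Hodge substructure $H'$ are Hodge substructures of $H$. We have $\dim H'=\sum\dim H_i'$ and $\dim(S^l\cap H'_\C)\le\sum\dim(S\cap H'_{i,\C})$. This gives (ii).
\end{proof}

\subsection{Sections on $G$}

Put $V_0=F$ in case (I) and $V_0=S_0$ in case (II). The group $G=A^\natural/V_0$ is an extension of $A$ by $V=F/V_0$. The dimension $v$ of $V$ is $0$ in case (I) and $m$ in case (II). The image of $\Lambda_\C$ in $\Lie G=H_\C/V_0$ maps isomorphically onto $W$, and we identify it with $W$. In both cases $G$ and $W\subset\Lie G$ are defined over $\Bbbk$.

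Take a very ample line bundle $\LL$ on $A$ over $\Bbbk$, and sections $\psi_0,\dots,\psi_g$ over $\Bbbk$ without common zero, with $\psi_0(0)\ne0$. They define a finite surjective map to $\mathbb P^g$, so their monomials of a given degree are linearly independent. Let $G_0\subset G$ be the affine open set where $\psi_0\ne0$.

Let $\EE$ be the vector bundle on $A$ of functions on $G$ that are affine along the fibres. It is an extension of $V^*\otimes\mathcal O_A$ by $\mathcal O_A$. So it is nef and has trivial Chern classes. We compactify $G$ by $\overline G=\mathbb P(\EE)$, and we put $\xi=\mathcal O_{\overline G}(1)$ and
$$
R(D,T)=H^0(\overline G,\LL^D\otimes\xi^T).
$$
Let $\langle\ ,\ \rangle$ be the Hermitian form of $\LL$ on $\Lie A$, and let $\chi$ be its semicharacter. Write $z\in\Lie A$ for the image of $x\in\Lie G$. Then $R(D,T)$ is the space of entire functions $f$ on $\Lie G$ that are polynomials of degree at most $T$ along $V$ and satisfy
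\begin{equation}\label{auto}
f(x+\lambda)=\chi(\lambda)^D\exp\Big(\pi D\langle z,\lambda\rangle+\frac{\pi D}{2}|\lambda|^2\Big)f(x)\qquad(\lambda\in H_\Z).
\end{equation}
The function $\|f\|(x)=|f(x)|e^{-\pi D|z|^2/2}$ is $H_\Z$-periodic.

We need sections of high degree along $V$ without raising the power of $\LL$. They come from derivatives of theta functions, as in Mochizuki's work \cite{Mo} on elliptic curves.

\begin{lem}\label{sections}
There are invariant vector fields $y_1,\dots,y_v$ on $G$ and regular functions $\zeta_1,\dots,\zeta_v$ on $G_0$, all defined over $\Bbbk$, such that the operators
$$
\nabla_i(\psi_0^Du)=\psi_0^D(y_iu-D\zeta_iu)
$$
map $R(D,T)$ into $R(D,T+1)$. Moreover, the sections
\begin{equation}\label{basis}
\nabla_1^{\beta_1}\cdots\nabla_v^{\beta_v}(\psi_0^{\alpha_0}\cdots\psi_g^{\alpha_g}),\qquad|\alpha|=D,\quad|\beta|\le T,
\end{equation}
of $R(D,T)$ are linearly independent.
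\end{lem}

\begin{proof}
Put $u_l=\psi_l/\psi_0$. A pair $(y,\zeta)$ gives such an operator if $\zeta-y(u_l)/u_l$ is a section of $\EE$ over $\{\psi_l\ne0\}$ for every $l$. These conditions are linear over $\Bbbk$. The linear part of $\zeta$ along the fibres is then an element of $V^*$, which we call the symbol.

We claim that every element of $V^*$ is a symbol. It suffices to check this over $\C$. Write $H_\C=\Lie A\oplus F$, and identify $F$ with the complex conjugate of $\Lie A$, so that a period $\lambda$ is $(\lambda,\bar\lambda)$. An element of $V^*$ has the form $\bar w\mapsto\pi\langle y,w\rangle$ with $y\in\Lie A$. It defines a linear form $\phi$ on $\Lie G$ with $\phi(\lambda)=\pi\langle y,\lambda\rangle$. The operator $\partial_y-D\phi$ preserves (\ref{auto}) and has the required symbol.

Choose pairs over $\Bbbk$ whose symbols $\phi_1,\dots,\phi_v$ form a basis of $V^*$. The leading term of (\ref{basis}) along $V$ is $(-D)^{|\beta|}\phi^\beta\psi^\alpha$. These terms are linearly independent.
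\end{proof}

\subsection{A multiplicity estimate}

In this subsection $G$ is any extension of a complex abelian variety $A$ by a vector group $V$, and $W$ is any subspace of $\Lie G$. The bundle $\LL$ is ample and globally generated. We put $d=g+v$. We write $\ord_xf$ for the order at $0$ of the function $u\mapsto f(x+u)$ on $W$.

\begin{prop}\label{zero}
Let $D,T,T_1$ be positive integers, and let $0\ne f\in R(D,T)$ satisfy $\ord_0f>dT_1$. Then there is a connected algebraic subgroup $G'\ne G$ such that
\begin{equation}\label{zeroineq}
T_1^{\,c}\,(\LL^b\cdot B)\le2^{d+g}(\LL^g)\,D^{g-b}\,T^{v-v'}.
\end{equation}
Here $B$ is the image of $G'$ in $A$, $b=\dim B$, $v'=\dim(G'\cap V)$ and $c=\dim W-\dim(W\cap\Lie G')$.
\end{prop}

\begin{proof}
Put $M=\LL^{2D}\otimes\xi^T$, which is nef. Let $y\in\Lie G$ and $\psi\in H^0(A,\LL^D)$. By (\ref{auto}), the function
\begin{equation}\label{family}
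x\longmapsto f(x+y+u)\,\psi(x-y-u)
\end{equation}
is a section of $M$ for each $u\in W$. So are its Taylor coefficients in $u$. Taking $y=0$, we see that the sets $Z_j=\{x\in G:\ord_xf>j\}$ are Zariski closed.

The proper subsets $Z_0\supset Z_{T_1}\supset\dots\supset Z_{dT_1}$ all contain $0$. Two consecutive ones have the same dimension at $0$. Hence, for some $j$, there is an irreducible component $Y$ of $Z_j$ contained in $Z_{j+T_1}$. Let $G'\ne G$ be the identity component of the stabilizer of $Y$.

Consider the linear system spanned by the Taylor coefficients of (\ref{family}) of order at most $j$, for all $\psi$ and all $y$ lying over $Y$. Let $\mathcal I$ be its base ideal. Its base locus in $G$ is $\{x:x+Y\subset Z_j\}$. If an irreducible subset $E$ of this locus contains $G'$, then $E+Y$ is irreducible and lies between $Y$ and $Z_j$. So $E+Y=Y$ and $E=G'$. Thus $\overline{G'}$ is a component of the base locus. Let $l$ be its codimension and $e$ the Samuel multiplicity of $\mathcal I$ along it.

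Since $G'+Y\subset Z_{j+T_1}$, every member of the system has order greater than $T_1$ along $W$ at every point of $G'$. Use exponential coordinates $t_1,\dots,t_l$ on a complement of $\Lie G'$ whose first $c$ axes lie in $W$. Then locally
$$
\mathcal I\subset(t_1,\dots,t_c)^{T_1+1}+(t_{c+1},\dots,t_l).
$$
Therefore $e\ge T_1^{\,c}$.

Blow up $\mathcal I$, with exceptional divisor $\mathsf E$. The class $N=M-\mathsf E$ on the blow-up is nef. Hence
$$
(M^d)\ge(M^d)-(N^lM^{d-l})=\sum_{i<l}(\mathsf E\,N^iM^{d-1-i})\ge e\,(M^{d-l}\cdot\overline{G'}).
$$
For the last inequality we keep only the term $i=l-1$ and the components of $\mathsf E$ that map onto $\overline{G'}$ (see \cite[Section 4.3]{Fu}).

Since the Chern classes of $\EE$ vanish, $(M^d)=\binom dg(2D)^gT^v(\LL^g)$. Since $\LL$ and $\xi$ are nef, $(M^{d-l}\cdot\overline{G'})\ge(2D)^bT^{v'}(\LL^b\cdot B)$. These facts give (\ref{zeroineq}).
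\end{proof}

\section{Small sections on the toroidal subgroup}

We return to the situation of Theorem \ref{main}. Fix a real number $a$ with
\begin{equation}\label{range}
1<a<\frac{\kappa s+2}{s+2}.
\end{equation}
Let $T$ be a large integer. We put
$$
U=T^a,\qquad D=\begin{cases}\lceil T^{m/g}\rceil&\text{in case (I)},\\ 1&\text{in case (II)},\end{cases}\qquad\rho=\sqrt{U/D}.
$$
Then $D\leq T$ and $\rho\to\infty$. Implied constants are independent of $T$. In both cases
\begin{equation}\label{count}
D^gT^v\ge T^m,\qquad D^{g/2}\ll T^{m-\kappa s/2}.
\end{equation}

\subsection{The auxiliary section}

We regard $\Lambda_\R$ as a real subspace of $W$. Then $W=\Lambda_\R+J\Lambda_\R$, so the complex subspace $W_0=\Lambda_\R\cap J\Lambda_\R$ has real dimension $2r$. The next lemma shows that the directions in $W_0$ cost no power of $U$.

\begin{lem}\label{sampling}
For large $T$ there is a finite set $\Sigma\subset\Lambda_\R$, with $\#\Sigma\ll D^{g/2}U^{s/2}$, having the following property. Suppose that $f\in R(D,T)$ satisfies
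$$
\|f\|(z)\le e^U\quad(z\in W,\ \dist(z,\Lambda_\R)\le\rho),\qquad\|f\|\le\tfrac12e^{-U}\ \text{ on }\Sigma.
$$
Then $\|f\|\le e^{-U/2}$ on the unit ball of $W$.
\end{lem}

\begin{proof}
Take a real basis of $\Lambda_\R$ made of unit vectors, the first $2r$ of them in $W_0$. Cover a fundamental domain for the lattice $\Lambda\cap H_\Z$ by a box. In this box take a grid $\Sigma$ with spacing $\eta D^{-1/2}$ in the first $2r$ directions and $\eta(DU)^{-1/2}$ in the other $s$ directions. Here $\eta=e^{-6}/(2g)$. Then $\#\Sigma\ll D^r(DU)^{s/2}=D^{g/2}U^{s/2}$.

Let $\mu$ be the maximum of $\|f\|$ on $\Lambda_\R$. For $p\in\Lambda_\R$ and a unit vector $y\in\Lambda_\R$, consider the entire function
$$
h(t)=f(p+ty)\exp\Big(-\pi D\,t\langle y,p\rangle-\frac{\pi D}{2}|p|^2-\frac{\pi D}{2}t^2\Big).
$$
It satisfies
$$
|h(t)|=\|f\|(p+ty)\,e^{\pi D(\im t)^2}.
$$
So $|h|\le\mu$ on $\R$ and $|h|\le e^{5U}$ on the strip $|\im t|\le\rho$. Put $\mu'=\max(\mu,e^{-U})$. The three lines theorem gives
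\begin{equation}\label{three}
|h(t)|\le\mu'\exp\big(6U|\im t|/\rho\big)\qquad(|\im t|\le\rho).
\end{equation}
Since $U/\rho=\sqrt{DU}$, Cauchy's inequality gives $|h'|\le e^6\sqrt{DU}\,\mu'$ on $\R$.

If $y\in W_0$, then $p+ty\in\Lambda_\R$ for all complex $t$. Hence $|h(t)|\le\mu e^{\pi D(\im t)^2}$, and we get the better bound $|h'|\le e^\pi\sqrt D\,\mu$ on $\R$.

Modulo the lattice, any point of $\Lambda_\R$ is joined to $\Sigma$ by $g$ steps along the basis vectors, each no longer than the spacing. Each step changes $\|f\|$ by at most $\mu'/(2g)$. Hence $\mu\le\frac12e^{-U}+\frac12\mu'$, which forces $\mu'=e^{-U}$.

A point of the unit ball of $W$ is $p+ty$ with $p,y$ as above and $|t|\ll1$. Since $\rho\to\infty$, (\ref{three}) gives the conclusion.
\end{proof}

\begin{prop}\label{aux}
For large $T$ there is a non-trivial linear combination $f$ of the sections {\rm(\ref{basis})}, with integer coefficients of absolute value at most $e^T$, such that $\|f\|\le e^{-U/2}$ on the unit ball of $W$.
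\end{prop}

\begin{proof}
The number $\mathcal N$ of sections (\ref{basis}) satisfies $T^m\ll\mathcal N\le T^{O(1)}$ by (\ref{count}).

We first bound an arbitrary combination $f$ with coefficients at most $e^T$. We have $\Lie G=H_\R\oplus V$. Consider a compact set containing the sum of a fundamental domain for $H_\Z$ and the unit ball of $V$. Apply Cauchy's inequality at each of the at most $T$ differentiations, losing a radius $1/T$ each time. This gives $\|f\|\le e^{O(T\log T)}$ on the compact set.

Now $f$ has degree at most $T$ along $V$, and the $V$-component of $z\in W$ is real linear in $z$ and vanishes on $\Lambda_\R$. Hence
$$
\|f\|(z)\le e^{O(T\log T)}\big(1+\dist(z,\Lambda_\R)\big)^T\qquad(z\in W).
$$
Since $a>1$, the first hypothesis of Lemma \ref{sampling} holds for large $T$.

In particular the numbers $f(z)e^{-\pi D|z|^2/2}$, $z\in\Sigma$, lie in the disc of radius $e^U$. We cut this disc into at most $e^{5U}$ pieces of diameter at most $\frac12e^{-U}$. By the box principle, the second hypothesis holds for some non-zero coefficient vector provided that $T\mathcal N>5U\,\#\Sigma$. By (\ref{count}), this is true for large $T$ if
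$$
m+1>m-\frac{\kappa s}{2}+a\Big(\frac s2+1\Big).
$$
This is the upper bound in (\ref{range}).
\end{proof}

\subsection{Polynomials in $\theta$}

Let $Z\subset\mathbb A^q$ be the Zariski closure of $\theta$ over $\Q$. Choose a polynomial $Q_0$ over $\Z$ with $Q_0(\theta)\neq0$ such that $Z^\circ=Z\cap\{Q_0\ne0\}$ is smooth and the following data spread out over $Z^\circ$:
$$
A,\quad\LL,\quad\psi_0,\dots,\psi_g,\quad V_0,\quad G,\quad W,\quad\nabla_1,\dots,\nabla_v,
$$
together with a basis $w_1,\dots,w_m$ of $W$. We shrink $Z^\circ$ so that these data keep their properties in every fibre. Thus the $\psi_l$ have no common zero, $\psi_0(0)\neq0$, the symbols of the $\nabla_i$ form a basis, and $W$ injects into $\Lie A$.

We indicate the fibre at $x\in Z^\circ(\C)$ by the subscript $x$. The integer coefficients of Proposition \ref{aux} define a section $f_x\in R(D,T)_x$. It is non-zero by the proof of Lemma \ref{sections}.

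Let $C_1$ be a large integer, fixed below, and put $T_1=C_1T$. We regard the $w_j$ as invariant vector fields.

\begin{lem}\label{jets}
For $|\gamma|\le dT_1$ there are polynomials $P_\gamma$ over $\Z$ and an integer $e=O(T)$ such that
$$
P_\gamma(x)=Q_0(x)^e\,w^\gamma(f_x/\psi_0^D)(0)\qquad(x\in Z^\circ(\C)).
$$
They can be chosen so that $t(P_\gamma)\ll T\log T$ when $P_\gamma\neq0$, and for large $T$ they satisfy $|P_\gamma(\theta)|\le e^{-U/4}$.
\end{lem}

\begin{proof}
Take finitely many generators of the coordinate ring of $G_0$ over $Z^\circ$, including the $\psi_l/\psi_0$ and the $\zeta_i$. The vector fields $y_i$ and $w_j$ send them to fixed polynomials in these generators, $\theta$ and $1/Q_0(\theta)$. Their values at $0$ are fixed polynomials in $\theta$ and $1/Q_0(\theta)$. After multiplying $Q_0$ by an integer, we may assume that all these polynomials have integer coefficients.

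Each term of $w^\gamma(f/\psi_0^D)$ arises from a monomial of degree $D$ by $O(T)$ applications of the operators $y_i-D\zeta_i$ and $w_j$. Each application raises the degree by $O(1)$ and multiplies the sum of the absolute values of the coefficients by $O(T)$. This gives the polynomials and their sizes.

On a fixed small ball in $W$ we have $|f/\psi_0^D|\le e^{-U/2+O(D)}$. Cauchy's inequality then gives $|P_\gamma(\theta)|\le e^{-U/2+O(T\log T)}$.
\end{proof}

\begin{prop}\label{nozero}
If $C_1$ is large enough, then for large $T$ the $P_\gamma$ have no common zero $x\in Z(\C)$ with $|x-\theta|\le e^{-T}$.
\end{prop}

\begin{proof}
Near $\theta$, the set $Z(\C)$ is a manifold contained in $Z^\circ(\C)$, and we identify $H_1(A_x,\Z)$ with $H_\Z$. The complex structure $J_x$ and the subspaces $F_x$ and $V_{0,x}$ of $H_\C$ depend smoothly on $x$. So does the inverse image $S_{1,x}\subset H_\C$ of the image of $W_x$ in $\Lie A_x$.

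Suppose that $x$ is a common zero. Then $\ord_0f_x>dT_1$, and Proposition \ref{zero} gives a subgroup $G'\ne G_x$. Let $B$, $b$, $v'$, $c$ be as there, and put $H'=H_1(B,\Q)\subset H$. By (\ref{zeroineq}), $(\LL^b\cdot B)\le T^{O(1)}$.

First we show that $H'$ is a Hodge substructure at $\theta$. Let $\varpi$ be the projection onto $H'$ that is orthogonal for the Riemann form. It commutes with $J_x$. Its norm is bounded, since it is also orthogonal for the Hermitian form of $\LL_x$. The determinant of the Riemann form on $H_1(B,\Z)$ is $\Delta=((\LL^b\cdot B)/b!)^2$, and $\varphi=\Delta\varpi$ preserves $H_\Z$. Thus
$$
\|\varphi\|\le T^{O(1)},\qquad\|\varphi J-J\varphi\|\le T^{O(1)}e^{-T}.
$$
By Definition \ref{adm}(iii), $\varphi$ commutes with $J$ when $T$ is large.

Next let $S=S_0$ or $S_1$, and fix an algebraic basis of $S$. A non-zero minor of the restriction of $\Delta-\varphi$ to $S$ is an algebraic number of bounded degree and height $O(\log T)$. Its absolute value is therefore at least $T^{-O(1)}$. So it remains non-zero when $S$ is moved by $O(e^{-T})$. The kernel of $\Delta-\varphi$ is $H'_\C$. By Definition \ref{adm}(ii), we obtain
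\begin{equation}\label{semi}
\dim(S_{1,x}\cap H'_\C)\le\frac{(g+m)b}{g},\qquad\text{and in case (II)}\quad\dim(V_{0,x}\cap H'_\C)\le\frac{rb}{g}.
\end{equation}

Put $\ell=m(g-b)/g$. The number $c$ is at least the dimension of the image of $W_x$ in $\Lie(A_x/B)$. Hence
$$
c\ge\dim(S_{1,x}+H'_\C)-\dim(F_x+H'_\C)=m+b-\dim(S_{1,x}\cap H'_\C)\ge\ell.
$$

In case (I) we have $v=0$, $b<g$ and $D^{g-b}\le2^gT^\ell$.

In case (II) we have $D=1$. The kernel of $G'\to B$ is a vector group, so the periods of $G'$ are those of $B$. Hence $\Lie G'$ contains the image of $H'_\C$, and $G'\cap V_x$ contains the image of $F_x\cap H'_\C$. By (\ref{semi}), $v'\ge b-rb/g$, that is, $v-v'\le\ell$. In particular $b<g$, since $G'\ne G_x$.

In both cases $c\geq\ell>0$, so $c\ge1$. Now (\ref{zeroineq}) gives $(C_1T)^c\le C_2T^\ell\le C_2T^c$, with $C_2=2^{d+2g}(\LL^g)$. This is impossible if $C_1>C_2$.
\end{proof}

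\begin{proof}[Proof of Theorem \ref{main}]
Add to the non-zero $P_\gamma$ a fixed system of equations for $Z$. By Lemma \ref{jets} and Proposition \ref{nozero}, we can apply Proposition \ref{criterion} with $N\asymp T\log T$ and with $T^a/4$ in place of $U$.

Let $\fa$ have dimension $k<a-1$, and let $\varepsilon'>0$. Take for $T$ a large constant multiple of $t(\fa)^{1/(a-k-1)+\varepsilon'}$, rounded up. Then $T^a/4\ge C_0t(\fa)N^{k+1}$, and hence
$$
\log|\fa(\omega)|\gg-t(\fa)^{\frac{a}{a-k-1}+a\varepsilon'}.
$$
By Lemma \ref{powers} we may replace $(A,\Lambda)$ by its $l$-th power. The upper bound in (\ref{range}) becomes $(\kappa sl+2)/(sl+2)$, which tends to $\kappa$. So $a$ can be taken arbitrarily close to $\kappa$. This proves (\ref{measure}).
\end{proof}

\section{The values of Hilbert modular functions}

\subsection{The subspace attached to a polynomial}

Let $K$ be a field and let $f\in K[t]$ be irreducible of degree $\delta$. Suppose that $f^{\sigma_i}(z_i)=0$ for exactly $\nu\ge1$ indices $i$. Put $K'=K[t]/(f)=K(\alpha)$.

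A $K$-basis of $K'$ identifies the rational homology of $A=A_z^\delta$ with $K'^2$, and it gives an action of $K'$ on $A$ up to isogeny. We put
$$
\Lambda=K'\cdot(1,-\alpha).
$$

\begin{prop}\label{polypair}
Suppose that $\End^0(A_z)=K$ and that $A_z$ satisfies Definition {\rm\ref{adm}(iii)}. Then $(A,\Lambda)$ is admissible, with $g=n\delta$ and $r=\nu$. Moreover, $W$ is defined over the algebraic closure of $\Q(\X(z))$.
\end{prop}

\begin{proof}
The complex homology is the sum of planes $\C^2$ indexed by the embeddings $\varrho$ of $K'$. Suppose that $\varrho$ extends $\sigma_i$. In its plane, $\Lambda_\C$ is the line $\C(1,-\varrho\alpha)$ and $F$ is the line $\C(1,-z_i)$. Call $\varrho$ matched if these lines coincide. There are $\nu$ matched embeddings, and they lie over distinct $\sigma_i$.

Thus $S_0$ is the sum of the $\nu$ matched lines. The space $S_1$ is the sum of these lines and of the unmatched planes. Both are algebraic, and $r=\nu$. The space $W$ is the sum of the unmatched eigenspaces of $K'$ in $\Lie A$. With Lemma \ref{fields}(1), this gives the last assertion.

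We have $\delta\ge2$, since $z_i$ is not real. So $s=n\delta-2\nu>0$ unless $\delta=2$ and $\nu=n$. In that case $A_z$ has complex multiplication, which is excluded. This proves (i), and (iii) passes to powers.

Since $\End^0(A)=M_\delta(K)$, a Hodge substructure has the form $H'=N\times N$ for a $K$-subspace $N\subset K'$. Let $u=\dim_KN$. We may assume that $0<u<\delta$.

The space $S_1$ is cut out by $\nu$ linear forms, belonging to distinct $\sigma_i$. Each is non-zero on $H'_\C$, because $\varrho$ is injective on $N$. So
$$
\dim(S_1\cap H'_\C)=2nu-\nu\le(2g-\nu)u/\delta.
$$
If $H'_\C$ contained the matched line of $\varrho$, then $N\otimes_{\sigma_i}\C$ would contain the idempotent of $\varrho$. It would then contain all conjugates of this idempotent over $\sigma_i(K)$, so that $N=K'$. Both $S_0$ and $H'_\C$ decompose according to the $\sigma_i$. Hence $S_0\cap H'_\C=0$. This proves (ii).
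\end{proof}

\begin{proof}[Proof of Theorem B]
Since $z$ is algebraic, Proposition \ref{polypair} applies, and $m/s=\kappa$. For $\X(z)$ we use Theorem \ref{main}(I). For $\X^{[2]}(z)$ we use Lemma \ref{fields}(2) and Theorem \ref{main}(II). In each case $\theta$ is obtained by appending a generator of a suitable finite extension.
\end{proof}

\begin{rem}
For $n=1$ and $\delta=3$ we have $\kappa=2$. Proposition {\rm\ref{conseq}(2)} then gives
$$
\log|P(j(z))|\ge-Ct(P)^{2+\varepsilon},\qquad\log|P(j(z),j'(z),j''(z))|\ge-Ct(P)^{4+\varepsilon}.
$$
By the box principle, the exponents $2$ and $4$ cannot be lowered. So neither value of $\kappa$ in Theorem {\rm\ref{main}} can be increased in general.
\end{rem}

\subsection{Points with one free coordinate}

\begin{lem}\label{leaf}
Under the hypotheses of Theorem A, we have $\End^0(A_z)=K$, and $A_z$ satisfies Definition {\rm\ref{adm}(iii)}.
\end{lem}

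\begin{proof}
Take $\vartheta\in M_2(K)$ whose component $\vartheta_i$ on $H_i$ has the eigenlines $\C(1,-\alpha)$, where $\alpha$ runs over the two roots of $f^{\sigma_i}$. Let $J_i$ be the restriction of $J$ to $H_i$. Its eigenlines are $F_i$ and $\overline{F_i}$. For $i<n$, the matrix $J_i$ is algebraic and has the same eigenlines as $\vartheta_i$. The matrix $J_n$ does not commute with $\vartheta_n$.

Let $\varphi\in\End(H_\Z)$ and $N=2+\|\varphi\|$. Suppose that $\|\varphi J-J\varphi\|\le N^{-C}$, where $C$ is a sufficiently large constant. We show that $\varphi\in K$. This proves both assertions.

The blocks $\varphi_{ij}:H_j\to H_i$ are real algebraic matrices of bounded degree and height $O(\log N)$. The Galois group permutes them as it permutes the pairs $(i,j)$. Consider the statement
\begin{quote}
$(*)_{ij}$\quad $\varphi_{ij}$ is zero, or it is invertible and maps the eigenlines of $\vartheta_j$ to those of $\vartheta_i$.
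\end{quote}
For $i,j<n$, Liouville's inequality gives $\varphi_{ij}J_j=J_i\varphi_{ij}$. Hence $(*)_{ij}$ holds. A given index is sent to $n$ by a proportion $1/n$ of the Galois group. Since $2/n<1$, every pair $(i,j)$ has a conjugate that does not involve $n$. The statement $(*)$ is Galois invariant, so it holds for all pairs.

Suppose that $\varphi_{nj}\ne0$ for some $j<n$. Then $\|\varphi_{nj}^{-1}\|\le N^{O(1)}$, with an exponent independent of $C$. So $J_n$ is within $N^{O(1)-C}$ of $\varphi_{nj}J_j\varphi_{nj}^{-1}$, which commutes with $\vartheta_n$. This is impossible for large $C$. Hence $\varphi_{nj}=0$ for all $j<n$. By conjugation all blocks off the diagonal vanish, that is, $\varphi\in M_2(K)$.

Now $\varphi_{11}$ commutes with $J_1$, hence with $\vartheta_1$. So $\varphi=a+b\vartheta$ with $a,b\in K$. The block of index $n$ gives
$$
|\sigma_n(b)|\,\|\vartheta_nJ_n-J_n\vartheta_n\|\ll N^{-C}.
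$$
Since $b$ has height $O(\log N)$, it follows that $b=0$.
\end{proof}

In particular $z$ is not an elliptic point, so local coordinates $\X$ at $z$ exist.

\begin{proof}[Proof of Theorem A]
The polynomial $f$ is irreducible, since $f^{\sigma_1}$ has no real root. By Lemma \ref{leaf}, Proposition \ref{polypair} applies with $\delta=2$ and $\nu=n-1$. We have $m=n+1$ and $s=2$. Theorem \ref{main}(I) gives the property $\PP\big(\frac{n+1}{2}\big)$, and Proposition \ref{conseq} gives the remaining assertions.
\end{proof}

\subsection{Quartic points}

We assume the hypotheses of Theorem C, with $\alpha=\alpha_1$. Let $\Omega\subset\C$ be a Galois number field containing the $\alpha_\mu$ and all $\sigma_i(K)$. Put $\Gamma=\mathrm{Gal}(\Omega/\Q)$ and $e=\#\Gamma$. In this subsection $H$ and $F$ refer to $A_z$.

The conjugates of $F$ under $\Gamma$ are the four spaces
$$
F^{(\mu)}=\bigoplus_i\C\big(1,-f^{\sigma_i}(\alpha_\mu)\big),\qquad\mu=1,\dots,4,
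$$
and each occurs $e/4$ times. Choose coordinates $(a_i,b_i)$ on $H_i$, over $\Omega$, in which the four lines are
$$
b_i=0,\qquad a_i=0,\qquad a_i=b_i,\qquad a_i=c_ib_i.
$$
By hypothesis the numbers $c_i\neq0,1$ are distinct.

An endomorphism of $A_z$ preserves every $F^{(\mu)}$. A non-zero block $H_j\to H_i$ of it cannot have rank one, since a map of rank one respects at most two of the four pairs of lines. So the block is invertible and preserves the cross ratio. Hence $i=j$ and the block is scalar. Thus $\End^0(A_z)=K$.

Write $n=p+q$ with $p-q\in\{0,1\}$, and put
$$
M=\big\{(a(c_i),b(c_i))_i:\ a,b\in\Omega[t],\ \deg a<p,\ \deg b<q\big\}\subset H\otimes\Omega.
$$
It has dimension $n$. With its four subspaces $M\cap F^{(\mu)}$, it is one of the systems classified by Gelfand and Ponomarev \cite{GP}. For $I\subset\{1,\dots,n\}$ put $H_I=\bigoplus_{i\in I}H_i$.

\begin{lem}\label{four}
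The spaces $M_\C\cap F^{(\mu)}$ have dimensions $p,q,q,p-1$. If $S$ is one of the spaces $M_\C\cap F^{(\mu)}$ or $M_\C+F^{(\mu)}$, then $\dim(S\cap H_I)\le|I|\dim S/n$ for all $I$.
\end{lem}

\begin{proof}
Let $\mathrm{Pol}_j\subset\C^n$ be the space of values at $c_1,\dots,c_n$ of the polynomials of degree less than $j$, where $0\le j\le n$. We have
$$
\dim(\mathrm{Pol}_j\cap\C^I)=\max(0,j-n+|I|)\le j|I|/n.
$$
The polynomials $b$, $a$, $a-b$ and $a-tb$ have degree less than $n$. So each of them vanishes at all $c_i$ only if it is zero. Hence the spaces $M_\C\cap F^{(\mu)}\subset F^{(\mu)}\simeq\C^n$ are
$$
\mathrm{Pol}_p,\quad\mathrm{Pol}_q,\quad\mathrm{Pol}_q,\quad\mathrm{Pol}_{p-1}.
$$
The images of $M_\C$ in $H_\C/F^{(\mu)}\simeq\C^n$ are $\mathrm{Pol}_q$, $\mathrm{Pol}_p$, $\mathrm{Pol}_p$ and $\mathrm{Pol}_{q+1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $A=A_z^e$, and identify its rational homology with $H\otimes_\Q\Omega$. Let $\Lambda$ be $M$, regarded as a $\Q$-subspace. Then $\dim\Lambda=en=g$. The complex homology is $\bigoplus_{\gamma\in\Gamma}H_\C$, the kernel of its map to $\Lie A$ is $\bigoplus_\gamma F$, and $\Lambda_\C=\bigoplus_\gamma(\gamma M)_\C$. By Lemma \ref{four},
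$$
r=\frac{e(2n-1)}{4},\qquad s=\frac e2,\qquad\frac{2m}{s}=2n+1.
$$
Conditions (i) and (iii) of Definition \ref{adm} hold, since $z$ is algebraic.

We check (ii). Since $\End^0(A)=M_e(K)$, a Hodge substructure $H'$ satisfies $H'_\C=\bigoplus_iH_i\otimes N_i$ for some subspaces $N_i\subset\C^\Gamma$. Order $\Gamma$ and filter $\bigoplus_\gamma H_\C$ accordingly. The graded pieces of $H'_\C$ are then spaces $H_{I_\gamma}$, with $2\sum_\gamma|I_\gamma|=\dim H'$.

Let $S=S_0$ or $S_1$. For $\gamma\in\Gamma$, let $d_\gamma$ be the dimension of $M_\C\cap\gamma F$ or of $M_\C+\gamma F$, respectively. Then $\sum_\gamma d_\gamma=\dim S$. Since $H'$ and $\Lambda$ are rational, $\dim(S\cap H'_\C)$ does not change when $F$ is replaced by a conjugate $\eta F$. Applying Lemma \ref{four} to each graded piece, we obtain
$$
\dim(S\cap H'_\C)\le\sum_\gamma d_{\gamma^{-1}\eta}\frac{|I_\gamma|}{n}\qquad(\eta\in\Gamma).
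$$
The average of the right hand side over $\eta$ is $\dim S\cdot\dim H'/(2g)$. This proves (ii).

The theorem now follows from Lemma \ref{fields}(2) and Theorem \ref{main}(II).
\end{proof}

\begin{rem}
Let $K=\Q(\sqrt5)$. Let $z$ be an algebraic point with $\End^0(A_z)=K$ at which Nagano's functions $X,Y$ are local coordinates. Suppose that $z_1$ and $z_2$ are roots of the two conjugates of one irreducible cubic polynomial over $K$. Then Theorem B gives
$$
\log|(X(z),Y(z))-\beta|\ge-Ct(\beta)^{2+\varepsilon}\qquad(\beta\in\Qb^2).
$$
This bounds the distance from the $K3$ surface with period point $z$ to the members of the family with algebraic parameters. At the points of Theorem C, the values of $X$, $Y$ and their derivatives satisfy {\rm(\ref{measure})} with exponent $5/(4-k)+\varepsilon$ in each dimension $k\le3$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AK} Y. Abe and K. Kopfermann, \emph{Toroidal Groups}, Lecture Notes in Math. 1759, Springer, 2001.
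\bibitem{An} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.
\bibitem{BZ} D. Bertrand and W. Zudilin, On the transcendence degree of the differential field generated by Siegel modular forms, J. Reine Angew. Math. 554 (2003), 47--68.
\bibitem{Co} P. B. Cohen, Humbert surfaces and transcendence properties of automorphic functions, Rocky Mountain J. Math. 26 (1996), 987--1001.
\bibitem{FP} A. Faisant and G. Philibert, Quelques r\'esultats de transcendance li\'es \`a l'invariant modulaire $j$, J. Number Theory 25 (1987), 184--200.
\bibitem{Fo} T. J. Fonseca, Higher Ramanujan equations and periods of abelian varieties, arXiv:1807.11044.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space, Colloq. Math. Soc. J\'anos Bolyai 5 (1972), 163--237.
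\bibitem{Mo} S. Mochizuki, A survey of the Hodge--Arakelov theory of elliptic curves I, Proc. Sympos. Pure Math. 70 (2002), 533--569.
\bibitem{Na} A. Nagano, A theta expression of the Hilbert modular functions for $\sqrt5$ via the periods of $K3$ surfaces, arXiv:1604.03149.
\bibitem{Nk} M. Nakamaye, Multiplicity estimates on commutative algebraic groups, J. Reine Angew. Math. 607 (2007), 217--235.
\bibitem{Ne1} Yu. V. Nesterenko, Modular functions and transcendence questions, Sb. Math. 187 (1996), 1319--1348.
\bibitem{Ne2} Yu. V. Nesterenko, Algebraic independence for values of Ramanujan functions, Chapter 3 of \emph{Introduction to Algebraic Independence Theory}, Lecture Notes in Math. 1752, Springer, 2001.
\bibitem{Oe} K. Oeljeklaus, Quasi-abelian Cousin groups of number fields: a Galois-orbit criterion and the complete list, arXiv:2611.30386.
\bibitem{OA} OpenAI, Monodromy and algebraic relations among periods, preprint, December 2026.
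\bibitem{P1} P. Philippon, Crit\`eres pour l'ind\'ependance alg\'ebrique, Publ. Math. IH\'ES 64 (1986), 5--52.
\bibitem{P2} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383.
\bibitem{Sc} Th. Schneider, Arithmetische Untersuchungen elliptischer Integrale, Math. Ann. 113 (1937), 1--13.
\bibitem{SW} H. Shiga and J. Wolfart, Criteria for complex multiplication and transcendence properties of automorphic functions, J. Reine Angew. Math. 463 (1995), 1--25.
\bibitem{Wa} M. Waldschmidt, Groupes alg\'ebriques et grands degr\'es de transcendance, Acta Math. 156 (1986), 253--302.
\bibitem{Wn} Z. Wang, Conditional proof of the full-denominator Lang--Rohrlich conjecture via a Fermat period matrix, arXiv:2612.21122.
\bibitem{Xi} L. Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
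\end{thebibliography}

\end{document}
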